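# A short proof of the classification of simple groups whose enhanced power graph is a cograph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bubboloni, Fumagalli and Praeger classified the finite simple groups whose enhanced power graph is a cograph, and bounded the set of those whose enhanced power graph has no induced 4-cycle. We give a short proof of their full theorem. One argument with the highest root replaces the family-by-family treatment of the Chevalley and Steinberg groups. The method also determines exactly which simple groups have no induced 4-cycle.

## 1. Introduction

All groups are finite. The *enhanced power graph* $\mathcal E(G)$ has vertex set $G$, and two distinct elements are adjacent if they generate a cyclic group. A graph is a *cograph* if it has no induced path on four vertices, and *chordal* if it has no induced cycle of length at least four. We call an induced 4-cycle of $\mathcal E(G)$ a *square* of $G$.

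Let $\mathcal S$ be the set of nonabelian simple groups with no square. For $\varepsilon=\pm1$, let $\mathrm{PSL}_3^\varepsilon$ denote $\mathrm{PSL}_3$ or $\mathrm{PSU}_3$, respectively. Put

$$\mathcal L=\{\mathrm{PSL}_2(q)\ (q\ge4),\ \ \mathrm{Sz}(2^{2n+1})\ (n\ge1),\ \ \mathrm{PSL}_3(4)\},$$

$$\mathcal T=\{{}^2F_4(2)'\}\cup\Big\{\mathrm{PSL}_3^\varepsilon(p):\ p\text{ an odd prime},\ \tfrac{p-\varepsilon}{\gcd(3,\,p-\varepsilon)}\text{ a power of }2\Big\}.$$

**Theorem 1.**

**(a)** *For every group $G$, if $\mathcal E(G)$ is a cograph then it is chordal.*

**(b)** *For a nonabelian simple group $G$, the following are equivalent:*

1. *$\mathcal E(G)$ is a cograph;*
2. *$G\in\mathcal L$;*
3. *any two distinct maximal cyclic subgroups of $G$ intersect in a 2-group.*

**(c)** $\mathcal L\cup\{A_7,M_{11},J_1\}\ \subseteq\ \mathcal S\ \subseteq\ \mathcal L\cup\{A_7,M_{11},J_1\}\cup\mathcal T$.

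**Theorem 2.** *The second inclusion in (c) is an equality.*

### Previous work

Theorem 1 comprises Theorems A and B of Bubboloni, Fumagalli and Praeger [1], with a sharper upper bound in (c). Their bound also allows all $\mathrm{PSU}_3(q)$ with $q>2$ and all ${}^2G_2(q)$ with $q>3$. Earlier, Cameron [2] had treated $\mathrm{PSL}_2(q)$, and Ma, Zahirović, Lv and She [7] the alternating groups. Cameron [3] extended (a) to arbitrary finite algebras.

Manna [10] recently showed that the nonabelian simple groups with chordal $\mathcal E(G)$ are those in $\mathcal L\cup\{A_7\}$. This gives a second route to (1)⇒(2). It does not give (c), since the cycles it produces need not have length four.

Both [1] and [10] treat the linear, unitary, symplectic, orthogonal and exceptional groups separately, with different embeddings and with subcases for small or even $q$. The proof in [1] also uses GAP for $M_{11}$ and $M_{22}$, and examines every maximal subgroup of $J_1$.

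### What is new

* Lemma 4 reduces all Chevalley and Steinberg groups, over all fields, to types $A_1$ and $A_2$ by a single argument.
* Lemma 5 then settles both graph properties for $\mathrm{PSL}_3$ and $\mathrm{PSU}_3$ together, as far as Theorem 1 requires. It determines no centralisers or maximal cyclic subgroups, and has no cases according to the parity of $q$ or to $\gcd(3,q-\varepsilon)$.
* The GAP calculations and the analysis of the maximal subgroups of $J_1$ are replaced by a few lines.
* Theorem 2 answers the case $n=4$ of [1, Open Problem 1]. Its proof, in Section 5, is not needed for Theorem 1.

Like both earlier proofs, ours uses the classification of finite simple groups. The other inputs are standard facts about the known simple groups, stated where they are used. Facts about individual groups are from the Atlas [4]. No result about enhanced power graphs is assumed.

The idea of obtaining squares from commuting subgroups, the reduction to prime-power orders in Lemma 3, and most of the subgroups used for the sporadic groups come from [1]. The elements in Lemma 5 occur in [1] and [10], and the pairs used to exclude $M_{11}$ and $J_1$ in (b) occur in [10].

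## 2. Three elementary lemmas

Write $x\sim y$ if $\langle x,y\rangle$ is cyclic, allowing $x=y$, and put $N[x]=\{y:y\sim x\}$. Write $C(X)$ for the centraliser of $X$ in $G$, and $O^p(H)$ for the subgroup generated by the $p'$-elements of $H$. If $H\le G$, then $\mathcal E(H)$ is an induced subgraph of $\mathcal E(G)$. We use three observations.

**(i)** Commuting elements of coprime orders satisfy $x\sim y$.

**(ii)** If $x\in\langle y\rangle$, then $N[y]\subseteq N[x]$. If $x\sim y$ and both are $p$-elements, then one is a power of the other.

**(iii)** Every generating set of a noncyclic group contains two elements $x\not\sim y$.

For (iii), suppose not. Then the group is abelian, and its Sylow $p$-subgroup is generated by the $p$-parts of the generators. By (ii), one of largest order generates it, so the group is cyclic.

Call a pair $x\sim y$ *nested* if $N[x]\subseteq N[y]$ or $N[y]\subseteq N[x]$.

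**Lemma 1.** *$\mathcal E(G)$ is a cograph if and only if every pair $x\sim y$ is nested.*

*Proof.* The middle edge of an induced path on four vertices is not nested. Conversely, let $x\sim y$, $u\in N[x]\setminus N[y]$ and $v\in N[y]\setminus N[x]$. Write $\langle u,x\rangle=\langle g\rangle$. Then $N[g]\subseteq N[u]\cap N[x]$ contains neither $y$ nor $v$, so $g,x,y,v$ is an induced path. ∎

No edge of an induced cycle of length at least four is nested. **This proves Theorem 1(a).**

**Lemma 2.** *Suppose that $G$ has no square. If $A\le G$ is noncyclic and generated by $p$-elements, then $O^p(C(A))$ is cyclic.*

*Proof.* Otherwise (iii) gives $p$-elements $a_1\not\sim a_2$ in $A$ and $p'$-elements $b_1\not\sim b_2$ in $C(A)$. By (i), $a_1,b_1,a_2,b_2$ is a square. ∎

Taking $p=3$ and $A$ the first factor, we see that

$$A_4\times A_4,\qquad A_4\times S_3,\qquad C_3^2\times A_6\qquad\text{have squares.}\tag{$*$}$$

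In particular, $A_n$ has a square for $n\ge8$.

**Lemma 3.** *Suppose that $G$ has a square. Then there are an element $x$ of odd prime order $r$ and a noncyclic subgroup $B\le C(x)$, generated by $r'$-elements, such that $O^2(C(B))$ is noncyclic.*

*Proof.* Let $a_1,b_1,a_2,b_2$ be a square. By (iii), two of the prime-power parts of $a_1,a_2$ are nonadjacent. By (ii), we may replace $a_1,a_2$ by these and still have a square. Do the same for $b_1,b_2$.

No edge of a square is nested, so (ii) shows that each $|a_i|$ is coprime to each $|b_j|$. By symmetry we may therefore assume that $a_1$ and $a_2$ have odd order. Take $B=\langle b_1,b_2\rangle$ and $x\in\langle a_1\rangle$ of prime order. ∎

## 3. The upper bound for $\mathcal S$

Let $G$ be a simple Chevalley or Steinberg group in characteristic $p$, that is, a simple group of Lie type not of type ${}^2B_2$, ${}^2G_2$ or ${}^2F_4$. Then $G=\mathbf G^F/Z(\mathbf G^F)$, where $\mathbf G$ is a simply connected simple algebraic group and $F$ is the $q$-power Frobenius map composed with a possibly trivial graph automorphism. The map $F$ permutes the root subgroups $U_\beta$ according to a symmetry of the Dynkin diagram that preserves root lengths.

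We use the following standard facts; see [9], in particular Proposition 12.14 and Theorem 24.17. If $J$ is an $F$-stable set of simple roots, then $\langle U_{\pm\beta}:\beta\in J\rangle$ is simply connected. Its group of $F$-fixed points is a direct product with one factor for each $F$-orbit on the components of $J$. An orbit of $k$ components gives a possibly twisted group of their type, with parameter $q^k$. This factor is nonsolvable unless it is $\mathrm{SL}_2(2)$, $\mathrm{SL}_2(3)$ or $\mathrm{SU}_3(2)$.

**Lemma 4.** *A simple Chevalley or Steinberg group with no square is $\mathrm{PSL}_2(q)$ or $\mathrm{PSL}_3^\varepsilon(q)$.*

*Proof.* Let $\alpha$ be the highest root and $J$ the set of simple roots orthogonal to $\alpha$. Both are $F$-stable. Put

$$K=\langle U_{\pm\alpha}\rangle^F\cong\mathrm{SL}_2(q),\qquad L=\langle U_{\pm\beta}:\beta\in J\rangle^F.$$

For $\beta\in J$, the vectors $\pm\alpha\pm\beta$ are longer than the long root $\alpha$, so they are not roots. Hence $[K,L]=1$.

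The image of $K$ in $G$ is noncyclic and generated by $p$-elements, and the image of $L$ maps onto $L/Z(L)$. By Lemma 2, $O^p(L/Z(L))$ is cyclic. Each factor of $L$ contributes a direct factor to this group. That contribution is nonsolvable, except that $\mathrm{SL}_2(2)$, $\mathrm{SL}_2(3)$ and $\mathrm{SU}_3(2)$ contribute $C_3$, $C_2^2$ and $C_3^2$. Thus $L=1$ or $L\cong\mathrm{SL}_2(2)$. In other words, either $J=\varnothing$, or $|J|=1$ and $q=2$.

The set $J$ consists of the simple roots not joined to the extra node of the extended Dynkin diagram. So it omits two nodes in type $A_n$ with $n\ge2$, and one node in every other type. If $J=\varnothing$, the type is $A_1$ or $A_2$, as required.

Otherwise $q=2$ and the type is $A_3$, $B_2$ or $G_2$. The groups $B_2(2)$ and $G_2(2)$ are not simple. The group $\mathrm{PSL}_4(2)\cong A_8$ has a square by $(*)$. The group $\mathrm{PSU}_4(2)\cong\mathrm{PSp}_4(3)$ has one by the argument just given, applied with $q=3$. ∎

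**Lemma 5.** *Let $G=\mathrm{PSL}_3^\varepsilon(q)$ be simple and not in $\mathcal L$. Then $\mathcal E(G)$ is not a cograph. If $G$ has no square, then $G\in\mathcal T$.*

*Proof.* Let $p$ be the characteristic, $d=\gcd(3,q-\varepsilon)$ and $m=(q-\varepsilon)/d$. The groups $\mathrm{PSL}_3(2)\cong\mathrm{PSL}_2(7)$, $\mathrm{PSL}_3(4)$ and $\mathrm{PSU}_3(2)$ are excluded, so $q>2$ and $q-\varepsilon\nmid3$. In the unitary case use the antidiagonal Hermitian form. We denote elements of $G$ by matrices representing them.

Let $P$ be the upper unitriangular subgroup, of order $q^3$. Its elements of the form $I+cE_{13}$ make up an elementary abelian group $A\le Z(P)$ of order $q$. Take $\lambda$ of multiplicative order $q-\varepsilon$ and put

$$h=\mathrm{diag}(\lambda,\lambda^{-2},\lambda).$$

This $p'$-element centralises $A$ and its transpose. It normalises $P$, multiplying the $(1,2)$ entries by $\lambda^{-3}\ne1$. So for some $g\in P$, the element $h^{-1}h^g$ is a nontrivial $p$-element. A cyclic group generated by $p'$-elements has no such element. Therefore

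$$h,h^g\in C(A)\qquad\text{and}\qquad h\not\sim h^g.$$

Let $1\ne z\in A$. Then $z$ does not commute with its transpose $z^{\mathsf T}$, even modulo scalars. So $z\sim h$, $h^g\in N[z]\setminus N[h]$ and $z^{\mathsf T}\in N[h]\setminus N[z]$. By Lemma 1, $\mathcal E(G)$ is not a cograph.

Now suppose that $G$ has no square. Since $O^p(C(A))$ contains $h$ and $h^g$, Lemma 2 forces $A$ to be cyclic. Thus $q=p$ is an odd prime, and $m$ is even.

The diagonal subgroup of $\mathrm{SL}_3^\varepsilon(q)$, taken in an orthonormal basis if $\varepsilon=-1$, is $C_{q-\varepsilon}^2$. Its image in $G$ is abelian and maps onto $C_m^2$, because the $d$-th power map kills the scalars. By Lemma 2, this image has at most one noncyclic Sylow subgroup. So $m$ is a power of 2. ∎

**Proof of the upper bound in Theorem 1(c).** We apply the classification of finite simple groups. Lemmas 4 and 5 cover the Chevalley and Steinberg groups. The alternating groups are covered by $(*)$, since $A_5,A_6\in\mathcal L$. The Suzuki groups and ${}^2F_4(2)'$ are allowed by the bound.

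For $q\ge8$, the group ${}^2F_4(q)$ contains $\mathrm{Sp}_4(q)=\mathrm{PSp}_4(q)$ [8], which has a square by Lemma 4.

For $q\ge27$, a Sylow 3-subgroup $P$ of ${}^2G_2(q)$ is normalised by an involution $t$ such that $A=C_P(t)$ is elementary abelian of order $q$ and $A\cap Z(P)=1$ [12]. For $1\ne z\in Z(P)$, the distinct involutions $t$ and $t^z$ centralise $A$. Lemma 2 gives a square.

Each of the 24 sporadic groups other than $M_{11}$ and $J_1$ contains a group already shown to have a square:

| Subgroup | Sporadic groups |
|---|---|
| $A_8$ | $M_{23}$, $M_{24}$, $HS$, $Ru$, $J_4$, $Co_1$, $Co_2$, $Co_3$, $Fi_{22}$, $Fi_{23}$, $Fi_{24}'$, $HN$, $B$, $M$ |
| $\mathrm{PSU}_4(3)$, $G_2(4)$, $G_2(5)$, ${}^3D_4(2)$ | $McL$, $Suz$, $Ly$, $Th$, respectively |
| $A_4\times S_3$, $C_3^2\times A_6$ | $M_{12}$, $O'N$, respectively |
| $A_4\times A_4$ | $J_2$, $He$, $M_{22}$, $J_3$ |

For the last row, $J_2\ge A_4\times A_5$ and $He\ge S_4\times\mathrm{PSL}_3(2)$. Also $M_{22}\ge2^4{:}A_6$ and $J_3\ge2^4{:}(3\times A_5)$, where the complements act faithfully. A subgroup of order 9 in $\mathrm{GL}_4(2)$ is a Sylow subgroup, so it is conjugate into $\mathrm{GL}_2(2)\times\mathrm{GL}_2(2)$. Hence both groups contain $2^4{:}3^2\cong A_4\times A_4$. ∎

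## 4. Completion of the proof of Theorem 1

**(2)⇒(3).** Let $G\in\mathcal L$, and let $x\in G$ have odd prime order. Then $C(x)$ is cyclic or elementary abelian. For $\mathrm{PSL}_2(q)$ and $\mathrm{Sz}(q)$ see [5, II.8] and [6, XI.3]; in $\mathrm{PSL}_3(4)$ its order is 5, 7 or 9. Every cyclic subgroup containing $x$ lies in $C(x)$. So $x$ lies in just one maximal cyclic subgroup, namely $C(x)$ or $\langle x\rangle$. This gives (3).

**(3)⇒(1).** Let $x\sim y$, and let $M$ be a maximal cyclic subgroup containing both. If both are 2-elements, the pair is nested by (ii). If, say, $x$ is not a 2-element, then $M$ is the only maximal cyclic subgroup containing $x$, so $N[x]=M\subseteq N[y]$. Now apply Lemma 1.

**(1)⇒(2).** By (a), $G$ has no square. By the upper bound in (c) and Lemma 5, it remains to exclude four groups.

* The group ${}^2F_4(2)'$ contains $\mathrm{PSL}_3(3)$, so Lemma 5 excludes it.
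* In $A_7$, take $t=(13)(24)$ and $y=(567)$. Then $(1234)(56)\in N[t]\setminus N[y]$ and $(12)(34)\in N[y]\setminus N[t]$, so $t\sim y$ is not nested.
* In $M_{11}$ or $J_1$, take commuting elements $t,y$ of orders 2 and 3. The pair $(C(t),C(y))$ is $(\mathrm{GL}_2(3),\,C_3\times S_3)$ or $(C_2\times A_5,\,C_3\times D_{10})$, respectively. So $N[t]$ contains an element of order 3 outside $\langle y\rangle$, and $N[y]$ contains an involution other than $t$. Again $t\sim y$ is not nested.

**The lower bound in (c).** By (a) and (b), $\mathcal L\subseteq\mathcal S$. Suppose that $A_7$, $M_{11}$ or $J_1$ has a square, and take $x,r,B$ as in Lemma 3.

In $A_7$, the group $C(x)$ is an $r$-group unless $x$ is a 3-cycle. So $x$ is a 3-cycle, $C(x)=\langle x\rangle\times A_4$, and $B$ is the four-group in this $A_4$. Then $C(B)=B\times\langle x\rangle$, so $O^2(C(B))$ is cyclic, a contradiction.

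In $M_{11}$ and $J_1$, the centraliser of an element of odd prime order $r$ is cyclic or $C_r\times D_{2s}$. Here $(r,s)=(3,3)$ in $M_{11}$, and $(r,s)=(3,5)$ or $(5,3)$ in $J_1$. Thus $B=D_{2s}$. Take $w\in B$ of order $s$. The group $O^2(C(w))$ has order $rs$ and contains $w$. Its subgroup $O^2(C(B))$ does not contain $w$, so it is cyclic, again a contradiction.

This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Suppose that $G\in\mathcal T$ has a square, and take $x,r,B$ as in Lemma 3. In particular, $C(x)$ is noncyclic. The argument just used for $M_{11}$ extends to the following situation.

> **(†)** For every $w\in G$ of order $r$, the group $C(w)$ has a normal subgroup $P_w$ of exponent $r$ whose quotient is a cyclic 2-group. Moreover, $P_w$ has order $r^2$ or is nonabelian of order $r^3$.

Assume (†). If $B\cap P_x$ were central in $B$, then $B$ would be abelian. Being generated by $r'$-elements, it would then embed in the cyclic group $C(x)/P_x$, which is impossible. So some $w\in B\cap P_x$ is not central in $B$. Now $O^2(C(B))$ is a subgroup of $P_w$ not containing $w$. But every noncyclic subgroup of $P_w$ contains $Z(P_w)$, and hence $w$. This contradicts Lemma 3. Therefore (†) fails.

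**The group ${}^2F_4(2)'$.** Elements of orders 3, 5 and 13 have centralisers of orders 108, 50 and 13, so $r\in\{3,5\}$. There is one class of elements of order 3, and there are elements of order 12. Thus the centralisers of orders 108 and 50 have cyclic Sylow 2-subgroups, and hence normal 2-complements, of orders 27 and 25. The complement of order 27 is a Sylow subgroup of $G$. Since $\mathrm{PSL}_3(3)\le G$, it is nonabelian of exponent 3. So (†) holds, a contradiction.

**The groups $\mathrm{PSL}_3^\varepsilon(p)$.** Keep the notation of Lemma 5, so that $p-\varepsilon=dm$ with $m$ a power of 2. We use two standard facts about centralisers in $G$; see [11] for the classes and centraliser orders.

* The centraliser of an element of order $p$ is conjugate to $P\langle h\rangle$, of order $p^3m$, or has order $p^2$.
* The centraliser of an element of prime order not dividing $p(p-\varepsilon)$ is a cyclic torus, of order $(p^2-1)/d$ or $(p^2+\varepsilon p+1)/d$.

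Since $P$ is nonabelian of exponent $p$, the first fact gives (†) if $r=p$. So $r\ne p$, and the second fact gives $r\mid p-\varepsilon$. Hence $r=d=3$.

Let $\omega$ be a primitive cube root of unity. As $9\nmid p-\varepsilon$, a Sylow 3-subgroup of $\mathrm{SL}_3^\varepsilon(p)$ has order 27. In a suitable basis it is generated by $\mathrm{diag}(1,\omega,\omega^2)$ and a cyclic permutation matrix, so it has exponent 3. Thus $x$ is represented by $\mathrm{diag}(1,\omega,\omega^2)$ in some basis, which we may take to be orthonormal if $\varepsilon=-1$.

Let $T$ be the image in $G$ of the diagonal subgroup for this basis. It is abelian of order $3m^2$. The group $C(x)$ permutes the three eigenspaces cyclically, with kernel $T$. Since $B$ is generated by $3'$-elements, it lies in the Sylow 2-subgroup $C_m^2$ of $T$. Being noncyclic, $B$ contains the four-group $V$ of diagonal matrices with entries $\pm1$ and determinant 1.

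The scalar subgroup has odd order, so a matrix centralising $V$ modulo scalars centralises $V$, and is therefore diagonal. Hence $C(B)\le T$, and $O^2(C(B))\le O^2(T)\cong C_3$. This contradicts Lemma 3. ∎

*Remark.* One sentence in the proof of [1, Theorem B] discards ${}^2F_4(2)'$ on the grounds that $\mathrm{PSL}_3(3)$ has a square. The statement of that theorem correctly retains both groups. By Theorem 2, neither has a square.
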